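\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}

\newcommand\G{\Gamma}
\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\BB{\mathcal B}
\newcommand\PP{\mathcal P}
\newcommand\CC{\mathcal C}

\begin{document}

\title{Generic Isomorphism of Factors of the Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, modulo meager sets, the shift action of any countably infinite
group has uncountably many non-isomorphic faithful factors, that each of them
factors back onto the shift, and that the product of any two of them is
isomorphic to the shift. We also characterize the factors of the shift and the
systems isomorphic to it.
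\end{abstract}

\maketitle

\section{Introduction}

Theorem \ref{KW} below is the counterpart of Ornstein's isomorphism theorem in
generic dynamics \cite{SWW,Weiss}, where the negligible sets are the meager
ones. It is due to Keane for the $2$-shift and the $3$-shift, and to Weiss in
general. Throughout, $\G$ is a countably infinite group, a \emph{system} is a
continuous action of $\G$ on a nonempty Polish space, and $\Sigma$ is the shift
on $\{0,1\}^\G$. Two systems are \emph{generically isomorphic}, written
$X\cong Y$, if they are conjugate on invariant dense $G_\delta$ sets. The
remaining terms are defined in Section \ref{sec:def}.

\begin{theorem}[{\cite[Theorem 2]{Weiss}; see also \cite[Sec.~2]{B1}}]\label{KW}
If $A$ is a Polish space with at least two points, then $A^\G\cong\Sigma$.
\end{theorem}

In ergodic theory the isomorphism theorem comes with two theorems on factors.
Sinai's \cite{Sinai} provides Bernoulli factors, and Ornstein's
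\cite{Ornstein} says that a factor of a Bernoulli shift is again Bernoulli.
Neither is automatic in other settings. Ornstein's factor theorem fails for
groups with property (T) \cite{PopaSasyk}, and both theorems fail for finitary
maps, already over $\ZZ$ \cite{Gabor}. In generic dynamics the closest result
that we know is Bernshteyn's. It involves the \emph{join property}, which asks
that finite patterns can be combined freely once each is given enough room.

\begin{theorem}[{\cite[Sec.~2]{B1}}]\label{Bern}
Let $\Omega\subset\NN^\G$ be a subshift. There is a Baire measurable map
$\Sigma\to\Omega$, equivariant on a comeager set, if and only if $\Omega$
contains a subshift with the join property.
\end{theorem}

This decides which subshifts receive a map from $\Sigma$. It leaves open the
factor problem: which systems are images of $\Sigma$ under category-preserving
maps, and must a faithful one be generically isomorphic to $\Sigma$? As far as
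we know, the last question has not been answered for any group. We solve the
problem for all of them.

\begin{theorem}\label{main}
Let $X$ be a system.
\begin{enumerate}
\item $X$ is a generic factor of $\Sigma$ if and only if $X$ has the join
property, if and only if $X\times\Sigma\cong\Sigma$.
\item $X$ and $\Sigma$ are generic factors of each other if and only if $X$ is
faithful and has the join property.
\item The faithful generic factors of $\Sigma$ fall into uncountably many
generic isomorphism classes.
\item The product of any two faithful generic factors of $\Sigma$ is
generically isomorphic to $\Sigma$.
\end{enumerate}
\end{theorem}

Thus Ornstein's factor theorem fails in Baire category for every group, and
there is no Cantor--Bernstein theorem for generic factor maps. On the other
hand, the factor theorem becomes true after multiplication by $\Sigma$, and
$\Sigma$ has uncountably many Cartesian square roots. Theorem \ref{main}
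follows quickly from the next three results.

\begin{theorem}\label{product}
Suppose $X_1$ and $X_2$ have the join property, $X_1$ is faithful and $X_2$ has
at least two points. Then $X_1\times X_2\cong\Sigma$.
\end{theorem}

\begin{theorem}\label{sinai}
Every faithful system with the join property has $\Sigma$ as a generic factor.
\end{theorem}

\begin{theorem}\label{exotic}
Given countably many systems, there is a faithful action of $\G$ on the Cantor
set which has the join property and is generically isomorphic to none of them.
\end{theorem}

Theorem \ref{product} rests on a necessary and sufficient condition for generic
isomorphism with $\Sigma$ (Theorem \ref{criterion}). We prove it by a
back-and-forth construction of nested markers, a device familiar from finitary
coding \cite{KS}. The join property alone falls short of this condition because
every pattern is surrounded by a zone in which nothing is controlled. In a
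product, the uncontrolled zone of each coordinate can be moved to a place where
the other coordinate is under control. For Theorem \ref{exotic} we make the
contents of these zones depend on what happens arbitrarily far away. The
resulting picture resembles Edwards' theorem that the product of a compact
absolute retract with the Hilbert cube is a Hilbert cube (see \cite{Chapman}),
though no infinite-dimensional topology is used.

The paper closes with a corollary which shows that the weak Pinsker property
\cite{Austin} also has no generic analogue.

\section{Definitions and background}\label{sec:def}

Let $e$ be the identity of $\G$. Fix a left-invariant integer-valued metric $d$
on $\G$ with finite balls. We write $|\gamma|=d(e,\gamma)$, $B(\gamma,r)$ for
the closed ball, and $B(r)=B(e,r)$. The shift action is
$(\gamma x)(\delta)=x(\gamma^{-1}\delta)$. A system is {\bf faithful} if no
$\gamma\neq e$ acts as the identity. For $M\subset X$, the set of {\bf visits}
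of $x$ to $M$ is
\[
 v_M(x)=\{\gamma\in\G: x\in\gamma M\}.
\]
A set $V$ {\bf decides} a set $P$ if $V\subset P$ or $V\cap P=\varnothing$.

A {\bf generic map} from $X$ to $Y$ is a continuous equivariant map into $Y$
defined on an invariant dense $G_\delta$ subset of $X$. (Every Baire measurable
equivariant map restricts to one.) It is a {\bf generic factor map}, and $Y$ is
a {\bf generic factor} of $X$, if it has dense image and preimages of meager
sets are meager. Generic isomorphisms and coordinate projections are generic
factor maps, and so are compositions of generic factor maps.

A {\bf Stone system} is a system whose space is compact and zero-dimensional.
Every system $X$ is generically isomorphic to a Stone system. Indeed, take a
countable invariant base $\mathcal U$ and remove the boundaries of its members.
The indicator functions embed the remaining dense $G_\delta$ set equivariantly
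in $\{0,1\}^{\mathcal U}$, and the image, being Polish, is a $G_\delta$ in its
closure.

The next definition is adapted from the one given for subshifts in \cite{B1}.

\begin{definition}
A system has the {\bf join property} if there is a function $\rho$ from its
nonempty open sets to $\NN$ such that
$\gamma_1U_1\cap\dots\cap\gamma_kU_k\neq\varnothing$ whenever the balls
$B(\gamma_i,\rho(U_i))$ are pairwise disjoint. We call $\rho$ a
{\bf join function}.
\end{definition}

In a Stone system it suffices to define $\rho$ on clopen sets, and by
compactness infinite families of clopen sets can then be joined as well. The
join property and faithfulness both pass to and from invariant dense
subspaces, so they are invariants of generic isomorphism.

\begin{lemma}\label{lem:image}
If there is a generic map $\varphi$ from $\Sigma$ to $X$ with dense image, then
$X$ has the join property.
\end{lemma}

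\begin{proof}
For nonempty open $U\subset X$, choose a cylinder, defined on some ball
$B(\rho(U))$, whose intersection with the domain of $\varphi$ is mapped into
$U$. Finitely many cylinders on disjoint balls have a nonempty open
intersection, and this meets the domain of $\varphi$.
\end{proof}

\begin{lemma}\label{lem:free}
Let $X$ be faithful with the join property. For every nonempty open $U$ and
finite $F\subset\G$ there is a nonempty open $V\subset U$ such that
$V\cap\gamma V=\varnothing$ for all $\gamma\in F\setminus\{e\}$. Moreover, $X$
has no isolated point.
\end{lemma}

\begin{proof}
For the first claim it is enough to show that no $\gamma\neq e$ fixes a
nonempty open set $U$ pointwise. Suppose that $\gamma$ does. Choose a nonempty
open $Z$ disjoint from $Z'=\gamma Z$, and let $r$ bound $\rho(U)$, $\rho(Z)$
and $\rho(Z')$.

If the centralizer of $\gamma$ is infinite, take $c$ in it with $|c|>2r$, and
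take $x\in U\cap cZ$. Then $x=\gamma x\in cZ'$, which is impossible. Otherwise
the conjugacy class of $\gamma$ is infinite, so
$|c^{-1}\gamma c|>4r+|\gamma|$ for some $c$. The points $e,c,\gamma c$ are then
at mutual distances greater than $2r$, so there is
$x\in U\cap cZ\cap\gamma cZ'$. Now $x=\gamma x\in\gamma cZ$, which is again
impossible.

Finally, if $\{x\}$ were open, the join property would give $\gamma x=x$ for
some $\gamma\neq e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} from Theorems \ref{product}--\ref{exotic}]
A generic factor of $\Sigma$ has the join property by Lemma \ref{lem:image}. If
$X$ has the join property, then $X\times\Sigma\cong\Sigma$, by Theorem
\ref{product} or because $X$ is a point. If $X\times\Sigma\cong\Sigma$, then
projection makes $X$ a generic factor of $\Sigma$. This proves (1). A system
having $\Sigma$ as a generic factor is faithful, so (2) follows from (1) and
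Theorem \ref{sinai}. Given (1), parts (3) and (4) follow from Theorems
\ref{exotic} and \ref{product}.
\end{proof}

\section{Recognizing the shift}

In this section we characterize the systems generically isomorphic to
$\Sigma$. Let $X$ be a Stone system, let $M\subset X$ be clopen, and write
$m(x)=v_M(x)$. A {\bf block} is a triple $(U,A,F)$, where $U\subset X$ is
clopen and $A\subset F\subset\G$ are finite. The group acts on blocks by
translating all three entries. A finite family of blocks $(U_i,A_i,F_i)$ is
{\bf disjoint} if the $F_i$ are pairwise disjoint. A point $x$ {\bf realizes}
the family if $x\in\bigcap U_i$ and $m(x)=\bigcup A_i$.

\begin{definition}
A {\bf gluing structure} on $X$ is a clopen set $M$ together with an invariant
set $\BB$ of blocks such that:
\begin{enumerate}
\item[(G1)] every disjoint finite family in $\BB$, including the empty one, is
realized by some point;
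\item[(G2)] for every nonempty clopen $U$ and finite collection $\PP$ of clopen
sets, there is $(V,A,F)\in\BB$ such that $V\subset U$ and $V$ decides $aP$ for
all $a\in A$ and $P\in\PP$;
\item[(G3)] some block in $\BB$ has $A=\{e\}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{criterion}
A system is generically isomorphic to $\Sigma$ if and only if it is generically
isomorphic to a Stone system with a gluing structure.
\end{theorem}

The shift has a gluing structure. Take $M=\{x:x(e)=1\}$, and let $\BB$ consist
of the triples $(U,A,F)$ in which $U$ is the cylinder with ones on $A$ and
zeros on $F\setminus A$. For (G2), pad a cylinder with enough zeros. So we have
to show that any two Stone systems $X,X'$ with gluing structures $(M,\BB)$,
$(M',\BB')$ are generically isomorphic. We use the letter $m$ in both systems.

We may assume that $\BB$, and likewise $\BB'$, is closed under the following
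operations:
\begin{enumerate}
\item[(i)] forming the {\bf union} $(\bigcap U_i,\bigcup A_i,\bigcup F_i)$ of a
disjoint finite family;
\item[(ii)] enlarging $F$;
\item[(iii)] replacing $U$ by $\{x\in U:m(x)\cap F=A\}$.
\end{enumerate}
Indeed, suppose a disjoint family contains a block produced by one of these
operations. Replacing that block by its ingredients gives another disjoint
family, and any point realizing the new family realizes the old one. By
induction, (G1) holds for the closure.

By (G3) there are $r_0\geq1$ and blocks $b_0=(U_0,A_0,B(r_0))\in\BB$ and
$b_0'=(U_0',A_0',B(r_0))\in\BB'$ with $A_0=A'_0=\{e\}$. Fix $g\in\G$ with
$D:=|g|>3r_0$. For $A\subset\G$, let
\[
 A^\circ=\{a\in A: A\cap B(a,D)=\{a\}\},
\]
and put $s(x)=m(x)^\circ$ and $T_0=\{e\}$. Our markers will be made of the
isolated visits $s(x)$. The other visits will serve as switches.

\begin{definition}
A {\bf matching of depth $n$} consists of integers $r_j\geq2r_{j-1}$ and blocks
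$b_j=(U_j,A_j,B(r_j))\in\BB$, $b'_j=(U'_j,A'_j,B(r_j))\in\BB'$, for
$1\leq j\leq n$, with the following properties.
\begin{enumerate}
\item[(a)] $A_j,A_j'\subset B(r_j-D)$ and $A_j^\circ=(A_j')^\circ=:T_j$. The
set $T_j$ contains $e$ and at least one other point, and $\gamma T_j=T_j$ only
for $\gamma=e$.
\item[(b)] There is $k_j\in B(r_j)$ such that $d(k_j,T_j)>r_{j-1}$,
$U_j\subset k_jM$ and $U_j'\subset k_jM'$.
\item[(c)] If $1\leq i<j$ and $t$ is an $i$-site of $T_j$, then either
$U_j\subset tU_i$ and $U'_j\subset tU'_i$, or
$U_j\cap tU_i=\varnothing$ and $U'_j\cap tU'_i=\varnothing$.
\end{enumerate}
Here $\gamma$ is an {\bf $i$-site} of $S\subset\G$ if
$S\cap B(\gamma,3r_i)=\gamma T_i$.
\end{definition}

Given a matching, define clopen sets
\[
 E_0=\{x\in X:e\in s(x)\},\qquad
 E_j=\{x\in U_j: e\text{ is a $j$-site of }s(x)\}\quad(j\geq1),
\]
and similarly $E_j'\subset X'$. An {\bf occurrence} in $x$ is a pair
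$(\gamma,j)$ with $x\in\gamma E_j$. For every occurrence $(\gamma,j)$,
including those with $j=0$, the point $\gamma$ is a $j$-site of $s(x)$.

The proof of Theorem \ref{criterion} reduces to two lemmas. Both also hold with
$X$ and $X'$ exchanged, since the definition of a matching is symmetric.

\begin{lemma}\label{lem:transfer}
Fix a matching of depth $n$ and a point $x\in X$ with $m(x)$ finite. There is a
block in $\BB'$ such that every point realizing it has the same occurrences as
$x$.
\end{lemma}

\begin{lemma}\label{lem:extend}
For every nonempty clopen $U\subset X$, a matching of depth $n$ can be extended
to one of depth $n+1$ in which $E_{n+1}$ is nonempty and lies in a translate of
$U$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{criterion}]
Apply Lemma \ref{lem:extend} alternately on the two sides. This gives a
matching of infinite depth such that every nonempty clopen subset of $X$
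contains a translate of a nonempty $E_j$, and likewise in $X'$. Let
$\sigma:X\to\{0,1\}^{\G\times\NN}$ send a point to its set of occurrences, and
define $\sigma'$ on $X'$ in the same way. These maps are continuous and
equivariant. By (G1) and (G2), the points with $m(x)$ finite are dense. Hence
Lemma \ref{lem:transfer} and compactness give
$\sigma(X)=\sigma'(X')=:\Omega$.

Fix a metric on $X$. For $\epsilon>0$, the set $\Omega_\epsilon$ of points of
$\Omega$ whose $\sigma$-fiber has diameter less than $\epsilon$ is open. Each
set $\gamma E_j$ is a union of fibers, so $\sigma^{-1}\Omega_\epsilon$ is dense
in $X$, and $\Omega_\epsilon$ is dense in $\Omega$. Thus the set $\Omega_*$ of
points with a single preimage, and its preimage, are invariant dense $G_\delta$
sets. The map $\sigma^{-1}\Omega_*\to\Omega_*$ is a continuous closed
bijection, hence a homeomorphism. Therefore $X\cong\Omega$, and in the same way
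$X'\cong\Omega$.
\end{proof}

It remains to establish the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
Let $S=s(x)$. Suppose $(\gamma,j)$ and $(\delta,l)$ are occurrences in $x$,
with $j\leq l$, and $B(\gamma,r_j)$ meets $B(\delta,r_l)$. Then
\begin{equation}\label{nested}
 \gamma T_j\subset S\cap B(\delta,3r_l)=\delta T_l .
\end{equation}
If $j=l$, this forces $\gamma=\delta$, by (a) when $j\geq1$.

Call an occurrence $(\gamma,j)$ \emph{maximal} if there is no occurrence
$(\delta,l)$ with $l>j$ and $\gamma\in\delta T_l$. By \eqref{nested}, distinct
maximal occurrences have disjoint balls $B(\gamma,r_j)$. Their sets
$\gamma T_j$ partition $S$. Indeed, given $t\in S$, the pair $(t,0)$ is an
occurrence, and an occurrence $(\gamma,j)$ with $t\in\gamma T_j$ and $j$
largest is maximal by \eqref{nested}.

We take the union of the blocks $\gamma b_j'$ over the maximal occurrences
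$(\gamma,j)$. Let $x'$ realize it. The sets $\gamma A'_j$ are at mutual
distances greater than $D$. For two sets with $j=0$ this holds because they are
distinct points of $s(x)$, and otherwise it follows from (a) and the
disjointness of the balls. Hence $s(x')=\bigcup\gamma T_j=S$.

Now let $1\leq i\leq n$ and let $\delta$ be an $i$-site of $S$. We must show
that $x\in\delta U_i$ if and only if $x'\in\delta U_i'$. Let $(\gamma,j)$ be
the maximal occurrence with $\delta\in\gamma T_j$. There are three cases.
\begin{enumerate}
\item $i<j$. Then $B(\delta,3r_i)\subset B(\gamma,3r_j)$, so
$\gamma^{-1}\delta$ is an $i$-site of $T_j$. Since $x\in\gamma U_j$ and
$x'\in\gamma U_j'$, we conclude by (c).
\item $i=j$. Then $\delta T_j\subset S\cap B(\gamma,3r_j)=\gamma T_j$, so
$\delta=\gamma$ and both statements are true.
\item $i>j$. Then $\gamma\in S\cap B(\delta,3r_i)=\delta T_i$, so
$x\notin\delta U_i$ by maximality. Suppose $x'\in\delta U_i'$. By (b),
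$\delta k_i\in m(x')$, so $d(\delta k_i,\eta)\leq r_l$ for some maximal
occurrence $(\eta,l)$. If $l<i$, then
$\eta\in S\cap B(\delta,3r_i)=\delta T_i$, so $d(k_i,T_i)\leq r_{i-1}$,
contrary to (b). If $l\geq i$, then $\delta\in S\cap B(\eta,3r_l)=\eta T_l$, so
$(\eta,l)=(\gamma,j)$, contrary to $j<i$. Thus both statements are
false.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:extend}]
By (G2), choose $(V,A,F)\in\BB$ such that $V\subset U$ and $V$ decides $aU_i$
for all $a\in A$ and $1\leq i\leq n$. Let $x$ realize this block, and let
$(V',A',F')$ be the block given by Lemma \ref{lem:transfer}. Then
$T:=A^\circ=(A')^\circ$. If $1\leq i\leq n$, $t$ is an $i$-site of $T$ and $x'$
realizes $(V',A',F')$, then $x'\in tU_i'$ exactly when $V\subset tU_i$.

The set of such $x'$ is the decreasing intersection, over large $r$, of the
compact sets $\{x'\in V':m(x')\cap B(r)=A'\}$. Replace $V'$ by one of these
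sets with $r$ large enough, using (ii) and (iii). We may then assume that
$F=F'=B(r)$, and that $V'$ decides each of these sets $tU_i'$ in the same way
as $V$ decides $tU_i$.

Choose successively $p_1,p_2,p_3,k\in\G$ so that $e,p_1,p_2,p_3,k$ are at
mutual distances greater than $r+3r_n+2D$, and so that
\[
 p_3\notin T_*T_*^{-1}T_*,\qquad\text{where }T_*=T\cup\{p_1,p_2\}.
\]
Form the union of $(V,A,F)$ with the translates of $b_0$ by $p_1,p_2,p_3,k$ and
$kg$. Do the same with $(V',A',F')$ and $b_0'$. The points $k$ and $kg$ are at
distance $D$, so on both sides the set of isolated visits is
$\widehat T=T_*\cup\{p_3\}$. Also $d(k,\widehat T)>r_n$. For $1\leq i\leq n$,
the $i$-sites of $\widehat T$ are those of $T$, because $|T_i|\geq2$ and each
$p_l$ is at distance greater than $3r_n$ from the rest of $\widehat T$.

Suppose $\gamma\widehat T=\widehat T$ with $\gamma\neq e$. Since $|T_*|\geq2$,
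some point of $T_*$ is mapped into $T_*$, so $\gamma\in T_*T_*^{-1}$. Also
$\gamma^{-1}p_3\in T_*$. This contradicts the choice of $p_3$.

Finally, translate both unions by $p_1^{-1}$, enlarge their third entries to a
sufficiently large ball $B(r_{n+1})$, and apply (iii). The resulting blocks
$b_{n+1},b'_{n+1}$ satisfy (a), (b) and (c), with
$T_{n+1}=p_1^{-1}\widehat T$ and $k_{n+1}=p_1^{-1}k$. The set $E_{n+1}$ lies in
$p_1^{-1}U$ and contains every point realizing $b_{n+1}$.
\end{proof}

\section{Products}

Here we prove Theorem \ref{product}. We first recall a consequence of the
Lov\'asz Local Lemma, found by Bernshteyn in his proof of the Bernoulli
disjointness theorem of \cite{GTWZ}.

\begin{theorem}[{\cite[Theorem 1.2]{B2}}]\label{trap}
For every nonempty open $V\subset\Sigma$ there is $n$ such that, for every
finite $H\subset\G$ with $|H|\geq n$, the set $\bigcup_{h\in H}hV$ contains an
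entire orbit.
\end{theorem}

It allows us to confine the visits to a suitable set, although not to prescribe
them.

\begin{lemma}\label{lem:confine}
Let $X$ be a Stone system with the join property and at least two points. There
are a nonempty clopen set $M$ and a function $R$ from nonempty clopen sets to
$\NN$ with the following property. Whenever finitely many balls
$B(\gamma_i,R(U_i))$ are pairwise disjoint, there is $x\in\bigcap\gamma_iU_i$
with
\[
 v_M(x)\subset\bigcup_i B(\gamma_i,R(U_i)).
\]
The property persists, with the same $R$, if $M$ is replaced by a subset.
\end{lemma}

\begin{proof}
Take disjoint nonempty clopen sets $Z_0,Z_1$ and let
$r=\max(\rho(Z_0),\rho(Z_1))$. Call a subset of $\G$ \emph{separated} if its
points are at mutual distances greater than $2r$. Let $V\subset\Sigma$ be the
cylinder with a one at $e$ and zeros on the rest of $B(2r)$. By Theorem
\ref{trap}, there are a finite separated set $H$ and a point $z$ whose orbit
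lies in $\bigcup_{h\in H}hV$. Then $\Lambda=v_V(z)$ is separated and meets
$\gamma H$ for every $\gamma\in\G$. Put
\[
 M=\bigcap_{h\in H}hZ_1\neq\varnothing,\qquad
 R(U)=\rho(U)+r+\max_{h\in H}|h| .
\]
Given a family as in the statement, let $\Lambda'$ be the set of
$\lambda\in\Lambda$ such that $B(\lambda,r)$ misses all the balls
$B(\gamma_i,\rho(U_i))$. By the join property and compactness, some
$x\in\bigcap\gamma_iU_i$ lies in $\lambda Z_0$ for all $\lambda\in\Lambda'$.
Suppose $\gamma$ is outside all the balls $B(\gamma_i,R(U_i))$, and choose
$h\in H$ with $\gamma h\in\Lambda$. Then $\gamma h\in\Lambda'$, so
$x\in\gamma hZ_0$ and $x\notin\gamma M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
We may assume that $X_1$ and $X_2$ are Stone systems. Take $(M_1,R_1)$ and
$(M_2,R_2)$ from Lemma \ref{lem:confine}. By Lemma \ref{lem:free} we can shrink
$M_1$ so that
\begin{equation}\label{sparse}
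 M_1\cap\gamma M_1=\varnothing\qquad\text{for }e\neq\gamma\in B(R_2(M_2)).
\end{equation}
Let $M=M_1\times M_2$, so that $m(x_1,x_2)=v_{M_1}(x_1)\cap v_{M_2}(x_2)$.

For nonempty clopen sets $U_1\subset X_1$ and $U_2\subset X_2$, let $r^-$ and
$r^+$ be the minimum and the maximum of $R_1(U_1)$ and $R_2(U_2)$. If
$m(x)\cap B(r^-)$ is the same set $A$ for all $x\in U_1\times U_2$, put the
block $(U_1\times U_2,A,B(r^+))$ and its translates in $\BB$. By Theorem
\ref{criterion} it suffices to check that $(M,\BB)$ is a gluing structure.

(G1) Take a disjoint family of blocks
$\gamma_i(U_1^i\times U_2^i,A_i,B(r_i^+))$. Apply Lemma \ref{lem:confine} in
each coordinate to get $x=(x_1,x_2)$. An element of $m(x)$ lies in some
$B(\gamma_i,R_1(U_1^i))$ and in some $B(\gamma_j,R_2(U_2^j))$. By disjointness
$i=j$, so it lies in $B(\gamma_i,r_i^-)$. Hence $m(x)=\bigcup\gamma_iA_i$.

(G2) Let $U$ and $\PP$ be given, and choose a nonempty clopen rectangle
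$W_1\times W_2\subset U$. Each member of $\PP\cup\{M\}$ is a finite union of
clopen rectangles. Let $\PP_1$ and $\PP_2$ be the collections of their first
and second sides, and put $q=R_2(W_2)$.

Choose a nonempty clopen $U_1\subset W_1$ which decides $\gamma P$ for all
$\gamma\in B(q)$ and $P\in\PP_1$. By Lemma \ref{lem:confine} there is
$x_2\in W_2$ with $v_{M_2}(x_2)\subset B(q)$. A small enough clopen
neighborhood $U_2\subset W_2$ of $x_2$ decides $\gamma P$ for all
$\gamma\in B(q)$ and $P\in\PP_2$, and misses $\gamma M_2$ for all
$\gamma\in B(R_1(U_1))\setminus B(q)$.

Since $r^-\leq R_1(U_1)$, we have $m(x)\cap B(r^-)\subset B(q)$ for all
$x\in U_1\times U_2$. Moreover, $U_1\times U_2$ decides $\gamma P$ for all
$\gamma\in B(q)$ and $P\in\PP\cup\{M\}$. So $m(x)\cap B(r^-)$ is constant on
$U_1\times U_2$, and we obtain the required block.

(G3) Take $U_1=M_1$ and $U_2=M_2$. Then $r^-\leq R_2(M_2)$, and \eqref{sparse}
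gives $m(x)\cap B(r^-)=\{e\}$ for all $x\in M$.
\end{proof}

\section{Mapping back onto the shift}

We turn to Theorem \ref{sinai}. We may assume that the given system $Y$ is a
Stone system. Take $M$ from Lemma \ref{lem:confine}, and for each nonempty
clopen $U$ fix $y_U\in U$ with $v_M(y_U)$ finite. List as $(U_k,c_k)$,
$k\geq1$, all pairs consisting of a nonempty clopen set $U_k$ and a pattern
$c_k:W_k\to\{0,1\}$ on a finite set $W_k\ni e$.

We construct clopen sets $E_k$, possibly empty, such that
\begin{enumerate}
\item $E_k\cap\gamma E_k=\varnothing$ for $e\neq\gamma\in W_kW_k^{-1}$;
\item $E_k\subset h_kM\cap h_k'M$ for some $h_k,h_k'$ with $d(h_k,h_k')>k$.
\end{enumerate}
They define partial functions $\varphi_k(y)$ from $\G$ to $\{0,1\}$ as follows.
Let $\varphi_0(y)$ be empty. To pass from $\varphi_{k-1}(y)$ to $\varphi_k(y)$,
give the value $c_k(w)$ to each point $\delta w$ that has no value yet, where
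$\delta\in v_{E_k}(y)$ and $w\in W_k$. This is unambiguous by (1). The map
$\varphi_k$ is equivariant, and the restriction of $\varphi_k(y)$ to a finite
set is a locally constant function of $y$.

Suppose $E_1,\dots,E_{k-1}$ have been chosen. Let $V$ be the clopen set of
$y\in U_k$ such that $\varphi_{k-1}(y)$ and $c_k$ agree on their common domain.
If $V$ is empty, put $E_k=\varnothing$. Otherwise the join property gives
$h_k,h'_k$ with $d(h_k,h'_k)>k$ and $V\cap h_kM\cap h_k'M\neq\varnothing$. By
Lemma \ref{lem:free}, this set has a nonempty clopen subset $E_k$ satisfying
(1). Then $\varphi_k(y)$ extends $c_k$ for all $y\in E_k$.

Let $\varphi(y)=\bigcup_k\varphi_k(y)$. By (2), the point $y_U$ visits only
finitely many of the sets $E_k$, each of them finitely often. So
$c_U:=\varphi(y_U)$ is a finite pattern. Let $c$ be any finite pattern which
extends $c_U$ and is defined at $e$. At the stage $k$ where
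$(U_k,c_k)=(U,c)$, the set $V$ contains $y_U$. Therefore $U$ has a nonempty
open subset on which $\varphi(y)$ extends $c$.

It follows that $\varphi(y)(e)$ is defined on a dense open set. Hence the set
$Y_0$ on which $\varphi(y)$ is total is an invariant dense $G_\delta$, and
$\varphi:Y_0\to\Sigma$ is a generic map. It also follows that
$\varphi(U\cap Y_0)$ is dense in the cylinder defined by $c_U$, for every
nonempty clopen $U$. Thus the preimage of a closed nowhere dense set is nowhere
dense. The closure of the image is invariant and has interior, so it is all of
$\Sigma$. This proves Theorem \ref{sinai}. \qed

\section{Factors which are not shifts}

In this section we prove Theorem \ref{exotic}. Add $\Sigma$ to the given
systems. Discard those which are not faithful or lack the join property, and
replace the others by generically isomorphic Stone systems. In each remaining
system $Z$, take $M$ and $R$ from Lemma \ref{lem:confine}. As $Z$ has no
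isolated point, $M$ contains two disjoint nonempty clopen sets $M_0$ and $M_1$.

List as $(Z^t,O^t)$, $t\geq1$, all pairs consisting of one of these systems and
a nonempty clopen subset of it. Choose inductively positive integers $p_t$ and
elements $g_t\in\G$ such that
\[
 p_t\geq R(O^t),\qquad |g_t|>10p_t,\qquad p_{t+1}\geq10|g_t| .
\]
Lemma \ref{lem:confine} gives a point $z_t\in O^t\cap g_tO^t$ whose visits to
$M$ lie in $B(p_t)\cup B(g_t,p_t)$. Put
\[
 Q_a^t=v_{M_a}(z_t)\quad(a=0,1),\qquad K_t=B(2|g_t|).
\]
Then $Q^t_0$ and $Q^t_1$ are disjoint subsets of
$B(p_t)\cup B(g_t,p_t)\subset K_t$.

\begin{definition}
Let $V_0,V_1$ be disjoint nonempty clopen subsets of a Stone system, and let
$s\in\G$ and $t\geq1$. A point $x$ {\bf escapes at} $(s,t)$ if $x\in shV_a$ for
some $a\in\{0,1\}$ and $h\in K_t\setminus Q_a^t$. An {\bf obstruction} for
$(V_0,V_1)$ is a nonempty clopen set $W$ such that, for every $t$, every point
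of $W\cap g_tW$ escapes at $(e,t)$.
\end{definition}

Escaping at $(s,t)$ is a clopen condition, and obstructions pull back under
continuous equivariant surjections. We need two lemmas.

\begin{lemma}\label{lem:obstruct}
If every pair of disjoint nonempty clopen subsets of a Stone system $Y$ has an
obstruction, then $Y$ is generically isomorphic to none of the systems $Z$.
\end{lemma}

\begin{lemma}\label{lem:step}
Let $X$ be a Stone system with a join function $\rho$ on its clopen sets, and
let $V_0,V_1\subset X$ be disjoint, nonempty and clopen. There are a Stone
system $\widehat X$ and a continuous equivariant surjection
$\pi:\widehat X\to X$ such that
\begin{enumerate}
\item $(\pi^{-1}V_0,\pi^{-1}V_1)$ has an obstruction;
\item $\widehat X$ has a join function $\widehat\rho$ with
$\widehat\rho(\pi^{-1}U)=\rho(U)$ for all nonempty clopen $U\subset X$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{exotic}]
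Start from $Y_0=\Sigma$ and apply Lemma \ref{lem:step} repeatedly to get
extensions $Y_0\leftarrow Y_1\leftarrow\cdots$. Arrange that, for every $n$ and
every pair of disjoint nonempty clopen subsets of $Y_n$, the pullback of the
pair is treated at some step. Let $Y$ be the inverse limit. It maps onto each
$Y_n$, and each of its clopen sets is pulled back from some $Y_n$. The join
functions are compatible, so $Y$ has the join property. It is faithful because
it maps onto $\Sigma$, and it is a Cantor set by Lemma \ref{lem:free}. Every
pair of disjoint nonempty clopen subsets of $Y$ has an obstruction, so Lemma
\ref{lem:obstruct} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:obstruct}]
Suppose $\varphi:Y_*\to Z_*$ is a conjugacy between invariant dense $G_\delta$
subsets of $Y$ and $Z$. Choose nonempty clopen sets $V_a\subset Y$ with
$\varphi(V_a\cap Y_*)\subset M_a$, for $a=0,1$. They are disjoint, so they have
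an obstruction $W$. Choose a nonempty clopen $O\subset Z$ with
$\varphi^{-1}(O\cap Z_*)\subset W$, and let $t$ satisfy $(Z^t,O^t)=(Z,O)$.

The points $z\in O\cap g_tO$ with $v_{M_a}(z)\cap K_t=Q_a^t$ for $a=0,1$ form a
neighborhood of $z_t$. So one of them lies in $Z_*$. Its preimage $y$ lies in
$W\cap g_tW$. If $y\in hV_a$ with $h\in K_t$, then $z\in hM_a$, so
$h\in Q^t_a$. Thus $y$ does not escape at $(e,t)$, a contradiction.
\end{proof}

The proof of Lemma \ref{lem:step} uses a counting fact. A family of sets is
{\bf laminar} if any two of its members are nested or disjoint.

\begin{lemma}\label{lem:count}
Let $\CC$ be a laminar family of nonempty subsets of a finite set $S$. For each
$C\in\CC$, declare at most $|C|$ functions $C\to\{0,1\}^2$ to be forbidden.
Then some function $S\to\{0,1\}^2$ has no forbidden restriction.
\end{lemma}

\begin{proof}
We may assume that $S$ is nonempty and that $\CC$ contains $S$ and all
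singletons. For $C\in\CC$, let $N(C)$ count the functions on $C$ which are not
forbidden and have no forbidden restriction. We show by induction that
$N(C)\geq|C|+2$. For a singleton, $N(C)\geq3$. Any other $C$ is partitioned by
its maximal proper subsets $C_1,\dots,C_l$ in $\CC$, with $l\geq2$. Hence
\[
 N(C)\ \geq\ \prod_{i=1}^l(|C_i|+2)-|C|\ \geq\ (2|C|+4)-|C| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Identify points of $\Sigma$ with subsets of $\G$. Call $(x,S)\in X\times\Sigma$
\emph{legal} if $S$ is finite, $S\subset v_{V_0}(x)$, and $x$ escapes at
$(s,t)$ whenever both $s$ and $sg_t$ belong to $S$. For a fixed finite $S$ this
is a clopen condition on $x$. Let $\widehat X$ be the closure of the invariant
set of legal pairs, and let $\pi$ be the first projection. It is onto, since
every $(x,\varnothing)$ is legal.

The clopen set $W=\{(x,S)\in\widehat X:e\in S\}$ contains $(x,\{e\})$ for
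$x\in V_0$. For each $t$, the condition that $x$ escapes at $(e,t)$ if
$e,g_t\in S$ is closed, so it holds throughout $\widehat X$. Thus $W$ is an
obstruction, which proves (1).

We now define $\widehat\rho$. Every nonempty clopen $O\subset\widehat X$
contains a legal pair. So we can choose a nonempty clopen $U_O\subset X$, an
integer $r_O\geq\rho(U_O)$ and a set $S_O\subset B(r_O)$ such that
\begin{itemize}
\item $(x,S_O)$ is legal for all $x\in U_O$;
\item $O$ contains every $(x,S)\in\widehat X$ with $x\in U_O$ and
$S\cap B(r_O)=S_O$.
\end{itemize}
For $O=\pi^{-1}U$ we choose $U_O=U$, $r_O=\rho(U)$ and $S_O=\varnothing$.

If $S_O$ is empty, put $\widehat\rho(O)=r_O$. Otherwise assign to each
$s\in S_O$ two elements of $\G$, its \emph{slots}. Do this so that the balls of
radius $\max(\rho(V_0),\rho(V_1))$ about the $2|S_O|$ slots are disjoint from
each other and from $B(r_O)$. Choose $n_O\geq r_O$ so that $B(n_O)$ contains
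all these balls, and put $\widehat\rho(O)=3n_O$.

Suppose that finitely many balls $B(\gamma_i,\widehat\rho(O_i))$ are pairwise
disjoint. Let $S$ be the union of the sets $\gamma_iS_{O_i}$, which we call its
\emph{parts}, and translate the slots along with them. The factor $3$ in the
definition of $\widehat\rho$ ensures that
\begin{equation}\label{near}
 d(u,q)\leq d(u,u')\quad\text{if $q$ is a slot of $u$, and $u,u'$ are in
 different parts.}
\end{equation}
For any labeling $\lambda$ of the slots by $0$ and $1$, the join property of
$X$ gives a point
\[
 x\in\bigcap_i\gamma_iU_{O_i}\ \cap\ \bigcap_{q\text{ slot}}qV_{\lambda(q)} .
\]
If $(x,S)$ is legal, then it belongs to $\bigcap\gamma_iO_i$. So it suffices to
choose $\lambda$ so that this is the case.

Certainly $S\subset v_{V_0}(x)$. Suppose $s,sg_t\in S$. If they are in the same
part, then $x$ escapes at $(s,t)$ by the choice of the sets $U_O$. If
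$S\cap sK_t$ has a point outside $B(s,p_t)\cup B(sg_t,p_t)$, then that point is
a visit to $V_0$ outside $sQ_0^t$, and again $x$ escapes. Call the remaining
pairs $(s,t)$ \emph{critical}, and for them put
\[
 C(s,t)=S\cap B(s,p_t)=S\cap B(s,3p_t).
\]
The two sets are equal because $B(s,3p_t)$ lies in $sK_t$ and misses
$B(sg_t,p_t)$.

Let $(s,t)$ be critical and let $q$ be a slot of some $u\in C(s,t)$. One of $s$
and $sg_t$ is in a different part from $u$. So \eqref{near} gives
$d(s,q)\leq2p_t+|g_t|$, and $s^{-1}q\in K_t$. As $Q^t_0$ and $Q^t_1$ are
disjoint, there is $a$ with $s^{-1}q\notin Q_a^t$. If $\lambda(q)=a$, then $x$
escapes at $(s,t)$. Therefore at most one labeling of the slots of the points
of $C(s,t)$ fails to guarantee escape at $(s,t)$. We forbid that labeling,
viewed as a function $C(s,t)\to\{0,1\}^2$.

Suppose that $(s,t)$ and $(s',t')$ are critical, $t\leq t'$, and $C(s,t)$ meets
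$C(s',t')$. Then
\[
 C(s,t)\subset S\cap B(s',3p_{t'})=C(s',t').
\]
If $t<t'$, then $d(s',sg_t)\leq p_{t'}+p_t+|g_t|\leq3p_{t'}$, so $sg_t$ belongs
to $C(s',t')\setminus C(s,t)$. Thus the sets $C(s,t)$ form a laminar family,
and each member $C$ arises for only one value of $t$. Since $s\in C(s,t)$, it
arises from at most $|C|$ critical pairs. Lemma \ref{lem:count} now provides a
labeling for which $(x,S)$ is legal. This proves (2).
\end{proof}

We end with a consequence of Theorem \ref{product}, which distinguishes
$\Sigma$ among its factors by decomposability.

\begin{corollary}
A generic factor $X$ of $\Sigma$ is generically isomorphic to $\Sigma$ if and
only if $X\cong X_1\times X_2$, where $X_1$ is faithful and $X_2$ has at least
two points. In particular, uncountably many non-isomorphic systems have
$\Sigma$ as a generic factor and are generic factors of $\Sigma$, yet are not
generically isomorphic to $\Sigma\times X_2$ for any system $X_2$.
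\end{corollary}

\begin{proof}
If $X\cong X_1\times X_2$, then $X_1$ and $X_2$ are generic factors of
$\Sigma$, so Lemma \ref{lem:image} and Theorem \ref{product} apply. Conversely,
$\Sigma\cong\Sigma\times\Sigma$. The last statement follows from parts (2) and
(3) of Theorem \ref{main}.
\end{proof}

\end{document}
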